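\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}\ }
\DeclareMathOperator{\Res}{Res}

\begin{document}

\noindent
{\Large\textbf{A short proof of Karamata's theorem for\\[1mm]
regularised Cauchy transforms}}
\\[6mm]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\textbf{Abstract:}
We give an elementary proof of the theorem of M.~Langer and H.~Woracek that links
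regular variation of a measure on the real line with the behaviour at infinity of its
regularised Cauchy transform. One implication in the original statement, which concerns
positive even indices, is false. We give a counterexample and replace that implication
by a necessary and sufficient condition.}

\section{Introduction}

For a positive measure $\mu$ on $\R$, the Cauchy integral
\[
  \int_\R\frac{\dd\mu(t)}{t-z},\qquad z\in\C\setminus\R,
\]
exists precisely when $(1+|t|)^{-1}$ is integrable. If $\mu$ merely has power growth,
convergence can be restored by subtracting a polynomial in $z$ from the kernel. The
resulting function $q$ is called a regularised Cauchy transform. An Abelian theorem
deduces the behaviour of $q$ at infinity from that of $\mu$, and a Tauberian theorem
does the reverse.

For measures on a half-line, the classical result of this kind is J.~Karamata's theorem
on Stieltjes transforms \cite{K31}. M.~Langer and H.~Woracek \cite[Theorem~5.1]{LW}
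extended it to the whole line and to regularisations of any order. For a non-integer
$\beta>0$ they showed that a suitably normalised $q$ has a rescaling limit
$cz^{\beta-1}$, $c\ne0$, if and only if $\mu((-r,r))$ is regularly varying with index
$\beta$ and the two half-axes carry asymptotically fixed shares of this mass. They also
treated integer indices and determined the constants.

The Tauberian half of their proof uses the theory of generalised Nevanlinna functions,
including factorisation and compactness theorems, and an extension of the
Grommer--Hamburger theorem. The Abelian half expresses the real and imaginary parts of
$q(iy)$ through Stieltjes transforms and applies weighted versions of Karamata's theorem
and several comparison lemmas. Compactness is then used again to leave the imaginary
axis. We know of no other proof in this generality.

In this note we replace all of these tools by two identities. The first is a residue
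formula, which expresses integrals of rational functions against $\mu$ in terms of $q$.
It gives the Tauberian direction. The second is an integration by parts against a
homogeneous kernel. It gives the Abelian direction by dominated convergence, for all $z$
at once and with the constants. Besides basic real and complex analysis we use only
Potter's bounds. No Abelian or Tauberian theorem is quoted.

One assertion of \cite[Theorem~5.1]{LW} cannot be proved, because it is false. This is
the Tauberian implication for $\beta\in\{2,4,\ldots\}$ under the hypothesis
$\int_\R(1+|t|)^{-\beta}\dd\mu(t)<\infty$. Example~\ref{ex:counter} refutes it for every
such $\beta$, and Theorem~\ref{thm:even} gives the correct characterisation. All other
assertions are proved, under the original hypotheses, in Theorem~\ref{thm:main}.

The underlying ideas have a long history. Approximation by test functions whose
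integrals are controlled by the transform is Karamata's method \cite{K30}. Passing to a
limit of rescaled measures is the approach of W.~Feller \cite[Section~XIII.5]{F}. It is
followed in \cite[Section~3]{LW} as well; for Herglotz functions see also A.~Pushnitski
and F.~\v{S}tampach \cite[Theorem~9.1]{PS}. That a unique rescaling limit is homogeneous
is familiar from tangent measures \cite{M,ELW}. Dominated convergence is the standard
route to Abelian theorems for Mellin convolutions \cite[Section~4.1]{BGT}. Our kernel is
a Taylor remainder of the Cauchy kernel; R.S.~Hazra and K.~Maulik \cite{HM} used the
analogous remainder at infinity for probability measures on a half-line.

The two identities are derived in Sections~\ref{sec:transform} and~\ref{sec:tauber}, and
the latter section also contains the Tauberian theorem. Section~\ref{sec:abel} is
devoted to the Abelian theorem. In Section~\ref{sec:main} we read off the main result and
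then turn to the false implication. Appendix~\ref{sec:potter} records the bounds on
regularly varying functions that we need.

\subsection*{Notation}

\begin{itemize}
\item[$\triangleright$]
  $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, and $\C^+$ is the open upper half-plane.
  Complex powers are principal values. Measures are positive Borel measures.
\item[$\triangleright$]
  Limits refer to $r\to\infty$. Limits and $O$-, $o$- and $\lesssim$-estimates that
  involve $z$ are locally uniform in $z\in\C\setminus\R$ unless another domain is named.
  We write $f\lesssim g$ for $f=O(g)$, $f\ll g$ for $f=o(g)$, and $f\sim g$ for $f/g\to1$.
\item[$\triangleright$]
  A measurable, eventually positive function $g$ is regularly varying with index $\beta$
  if $g(rs)/g(r)\to s^\beta$ for each $s>0$. For $\beta=0$ it is called slowly varying.
\item[$\triangleright$]
  Statements of \cite{LW} are quoted and numbered as in the arXiv version of July 2023.
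\end{itemize}

\section{The regularised transform and its kernel}
\label{sec:transform}

The following hypotheses are in force throughout. They are those of
\cite[Theorem~5.1]{LW}, where our number $m+1$ is denoted by $\mathit{p}(\mu)$.

\begin{assumption}\label{ass}
Let $\mu$ be a measure on $\R$ with $\int_\R(1+|t|)^{-m-1}\dd\mu(t)<\infty$ for some
$m\in\N_0$, and take $m$ minimal. Put $\kappa:=\lfloor m/2\rfloor$ and
$W(z):=(1+z^2)^{\kappa+1}$. Let $p(z)=c_{2\kappa+1}z^{2\kappa+1}+\ldots+c_0$ be a real
polynomial with
\begin{equation}\label{eq:norm}
  c_{2\kappa+1}=\int_\R\frac{\dd\mu(t)}{W(t)}
  \qquad\text{and, if $m$ is even,}\qquad
  c_{2\kappa}=\int_\R\frac{t\dd\mu(t)}{W(t)},
\end{equation}
and define
\begin{equation}\label{eq:q}
  q(z):=p(z)+\int_\R\frac{W(z)}{W(t)}\cdot\frac{\dd\mu(t)}{t-z},
  \qquad z\in\C\setminus\R.
\end{equation}
\end{assumption}

\noindent
We work with the distribution functions
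\[
  M_+(r):=\mu([0,r)),\qquad M_-(r):=\mu((-r,0)),\qquad M:=M_++M_-.
\]
By Fubini's theorem,
\begin{equation}\label{eq:moment}
  \int_\R\frac{\dd\mu(t)}{(1+|t|)^\gamma}
  =\gamma\int_0^\infty\frac{M(u)}{(1+u)^{\gamma+1}}\dd u,\qquad\gamma>0.
\end{equation}

\begin{definition}\label{def:cond}
For $\beta\ge0$ we name three conditions.
\begin{itemize}
\item[(a)] $M$ is regularly varying with index $\beta$.
\item[(a)$'$] $M_-(r)/M_+(r)$ has a limit $\zeta\in[0,\infty]$.
\item[(b)] For some regularly varying $\varphi$ and some $\omega\in\C\setminus\{0\}$,
  \[
    \frac{q(rz)}{\varphi(r)}\to Q(z):=i\omega\Bigl(\frac zi\Bigr)^{\beta-1}
    \qquad\text{locally uniformly in }\C^+.
  \]
\end{itemize}
Under (a)$'$ we put $\theta_+:=1/(1+\zeta)$ and $\theta_-:=1-\theta_+$, so that
$M_\pm/M\to\theta_\pm$.
\end{definition}

\noindent
The kernel in \eqref{eq:q} behaves badly under dilations. We exchange it for a
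homogeneous one, and set
\[
  H(s,z):=\frac{z^m}{s^m(s-z)},\qquad
  k(s,z):=-\frac{\partial H}{\partial s}(s,z)
  =\frac{z^m\bigl((m+1)s-mz\bigr)}{s^{m+1}(s-z)^2}.
\]
The explicit formula shows that
\begin{equation}\label{eq:kernel}
  k(s,z)=
  \begin{cases}
    -mz^{m-1}s^{-m-1}+O(s^{-m}), & 0<s\le1,\\[1ex]
    (m+1)z^ms^{-m-2}+O(s^{-m-3}), & s>1.
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:rep}
There is a polynomial $P$ of degree less than $m$, with $P=0$ if $m=0$, such that
\begin{equation}\label{eq:rep}
  q(z)=P(z)+\int_{|t|<1}\frac{\dd\mu(t)}{t-z}+\int_{|t|\ge1}H(t,z)\dd\mu(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:parts}
  rq(rz)=\int_{1/r}^\infty\bigl[k(s,z)M_+(rs)-k(s,-z)M_-(rs)\bigr]\dd s+O(r^m).
\end{equation}
\end{lemma}

\begin{proof}
We have the identities
\[
  \frac1{t-z}-H(t,z)=\sum_{j=0}^{m-1}\frac{z^j}{t^{j+1}},\qquad
  \frac1{t-z}-\frac{W(z)}{W(t)(t-z)}=\frac{z^{2\kappa+1}+tz^{2\kappa}+\ldots}{W(t)},
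\]
where the dots stand for lower powers of $z$. Hence the kernel in \eqref{eq:rep} minus
the kernel in \eqref{eq:q} is a polynomial in $z$, whose terms of degree at least $m$
are those of $(z^{2\kappa+1}+tz^{2\kappa})/W(t)$. It is $\mu$-integrable for each
non-real $z$, and by interpolation so are its coefficients. By \eqref{eq:norm}, its
integral agrees with $p$ in all terms of degree at least $m$. This is \eqref{eq:rep}.

Fubini's theorem, which applies by \eqref{eq:moment} and \eqref{eq:kernel}, gives
\[
  \int_{[1,\infty)}H(t,z)\dd\mu(t)=\int_1^\infty k(u,z)M_+(u)\dd u-H(1,z)M_+(1).
\]
Since $H(-t,z)=-H(t,-z)$, the integral over $(-\infty,-1]$ is the negative of the same
expression with $-z$ and $M_-$ in place of $z$ and $M_+$. Insert both into
\eqref{eq:rep} and replace $z$ by $rz$. The boundary terms and the first two terms of
\eqref{eq:rep} are $O(r^{m-1})$. Now substitute $u=rs$ and use $k(rs,rz)=r^{-2}k(s,z)$.
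\end{proof}

\section{The Tauberian direction}
\label{sec:tauber}

\begin{theorem}\label{thm:tauber}
Let $\beta\in[0,\infty)\setminus\N$ and assume \textup{(b)}. Then \textup{(a)} holds.
If $\beta>0$, then so does \textup{(a)$'$}.
\end{theorem}

\noindent
Whenever (b) holds, we put
\[
  g(r):=r\varphi(r),\qquad \mu_r(A):=\frac{\mu(rA)}{g(r)},
\]
and extend $Q$ by $Q(\bar z):=\overline{Q(z)}$. As $q$ has the same symmetry, the
convergence in (b) then holds on $\C\setminus\R$.

\begin{lemma}\label{lem:res}
Let $\beta\ge0$ and assume \textup{(b)}. Then $g$ is regularly varying with index
$\beta$. If $R$ is a rational function without real poles and $R(z)=O(|z|^{-2\kappa-3})$
at infinity, then
\begin{equation}\label{eq:res}
  \int_\R R\dd\mu_r\to\sum_{a\text{ pole of }R}\Res_a(RQ).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ we have $q(irs)/\varphi(r)\to i\omega s^{\beta-1}$ and
$q(irs)/\varphi(rs)\to i\omega$. Division gives the first claim.

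Let $\Gamma$ be the positively oriented boundary of a union of disjoint closed discs in
$\C\setminus\R$, one centred at each pole of $R$. The rational functions
\[
  z\mapsto R(z)p(rz),\qquad z\mapsto\frac{R(z)W(rz)}{W(t)(t-rz)}\quad(t\in\R)
\]
are $O(|z|^{-2})$ at infinity, so the residues of each sum to zero. The first has no pole
outside $\Gamma$. The second has at most one, at $z=t/r$, with residue $-R(t/r)/r$.
Therefore \eqref{eq:q} and Fubini's theorem yield
\[
  \frac1{2\pi i}\int_\Gamma R(z)q(rz)\dd z=\frac1r\int_\R R\Bigl(\frac tr\Bigr)\dd\mu(t).
\]
Divide by $\varphi(r)$ and use (b) on the compact set $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tauber}]
Put $N:=2\kappa+4$ and $w(t):=(1+t^2)^{-N/2}$.

\step1
The measures $\mu_r$ converge. Indeed, by \eqref{eq:res}, $\int w\dd\mu_r$ is bounded
for large $r$, and $\int uw\dd\mu_r$ converges for every rational $u\in C_0(\R)$. These
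$u$ are dense in $C_0(\R)$ by the Stone--Weierstrass theorem. So the limit exists for all
$u\in C_0(\R)$, and the Riesz representation theorem provides a locally finite measure
$\nu$ with
\[
  \int_\R uw\dd\mu_r\to\int_\R uw\dd\nu,\qquad u\in C_0(\R).
\]
In particular, $\mu_r\to\nu$ vaguely. Hence $\mu_r(A)\to\nu(A)$ for each bounded interval
$A$ whose endpoints are not atoms of $\nu$.

\step2
The limit is not zero. Choose $u\in C_0(\R)$ with $u(t)w(t)=(t-i)^{-N-1}$. Since
$\beta-1\notin\N_0$, relation \eqref{eq:res} gives
\[
  \int_\R\frac{\dd\nu(t)}{(t-i)^{N+1}}=\frac{Q^{(N)}(i)}{N!}\ne0.
\]

\step3
For $s>0$, take vague limits in the identity
$\mu_r(s\,\cdot)=\frac{g(rs)}{g(r)}\mu_{rs}$. This shows that $\nu(sA)=s^\beta\nu(A)$ for
all Borel sets $A$. As $\nu\ne0$, it follows that $\nu((-1,1))>0$. An atom of $\nu$ other
than $0$ would produce uncountably many atoms, so there is none. Thus
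$M(r)/g(r)\to\nu((-1,1))>0$, which proves (a).

If $\beta>0$, then $\nu(\{0\})=2^\beta\nu(\{0\})$ forces $\nu(\{0\})=0$. Hence $M_+/g$ and
$M_-/g$ converge. Their limits are not both zero, and (a)$'$ follows.
\end{proof}

\section{The Abelian direction}
\label{sec:abel}

The growth of $q$ will be described by
\begin{equation}\label{eq:f}
  f(r):=
  \begin{cases}
    \dfrac{\pi\beta}{|\sin\pi\beta|}\cdot\dfrac{M(r)}r, & \beta\in[0,\infty)\setminus\N,\\[2ex]
    r^{\beta-1}L(r), & \beta\in\N.
  \end{cases}
\end{equation}
Here the first fraction means $1$ if $\beta=0$, and for $\beta\in\N$ and $r\ge1$ we put
\begin{equation}\label{eq:L}
  L(r):=
  \begin{cases}
    \displaystyle\beta\int_1^r\frac{M(t)}{t^{\beta+1}}\dd t
      &\displaystyle\text{if }\int_\R\frac{\dd\mu(t)}{(1+|t|)^\beta}=\infty,
      \text{ i.e.\ }\beta\le m,\\[3ex]
    \displaystyle\beta\int_r^\infty\frac{M(t)}{t^{\beta+1}}\dd t
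      &\displaystyle\text{if }\int_\R\frac{\dd\mu(t)}{(1+|t|)^\beta}<\infty,
      \text{ i.e.\ }\beta>m.
  \end{cases}
\end{equation}
By \eqref{eq:moment}, $L(r)\to\infty$ in the first case, and $L$ is finite in the second.
We define $f_\pm$ by writing $M_\pm$ for $M$ in the formula for $f$, the case still being
determined by $\mu$. Thus $f=f_++f_-$. For every $\beta$, the main term of $q(rz)$ is
\[
  F(r,z):=(-1)^m\bigl[(-z)^{\beta-1}f_+(r)-z^{\beta-1}f_-(r)\bigr].
\]

\begin{theorem}\label{thm:abel}
Let $\beta\ge0$. Assume \textup{(a)} and, if $\beta\notin\N_0$, also \textup{(a)$'$}.
Then $f$ is regularly varying with index $\beta-1$, and
\begin{equation}\label{eq:abel}
  q(rz)=F(r,z)+o(f(r)).
\end{equation}
\end{theorem}

\noindent
For $\beta\in\N$ the main term comes from one of the two leading terms in
\eqref{eq:kernel}. The next lemma makes this precise. It requires no regular variation.

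\begin{lemma}\label{lem:int}
Let $\beta\in\N$. For $\lambda>1$ and $r\ge1$ we have
\begin{equation}\label{eq:incr}
  (1-\lambda^{-\beta})M(r)\le r^\beta|L(\lambda r)-L(r)|\le M(\lambda r).
\end{equation}
If, in addition, $\beta\in\{m,m+1\}$, then
\begin{equation}\label{eq:int}
  rq(rz)=rF(r,z)+O\bigl(E(r)+r^m\bigr),\qquad
  E(r):=\int_{1/r}^\infty\min\{s,s^{-1}\}\frac{M(rs)}{s^{\beta+1}}\dd s.
\end{equation}
\end{lemma}

\begin{proof}
The middle term of \eqref{eq:incr} equals $\beta\int_1^\lambda M(rs)s^{-\beta-1}\dd s$,
so both inequalities follow from the monotonicity of $M$.

Let $I:=(0,1]$ if $\beta=m$, and $I:=(1,\infty)$ if $\beta=m+1$. In either case
\eqref{eq:kernel} gives
\[
  k(s,z)=\frac{(-1)^m(-z)^{\beta-1}\beta\,\mathbf 1_I(s)+O(\min\{s,s^{-1}\})}{s^{\beta+1}},
  \qquad s>0,
\]
and the substitution $t=rs$ gives
\begin{equation}\label{eq:fI}
  \beta\int_{1/r}^\infty\mathbf 1_I(s)\frac{M_\pm(rs)}{s^{\beta+1}}\dd s=rf_\pm(r).
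\end{equation}
Inserting these two formulae into \eqref{eq:parts} we obtain \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abel}]
By (a) and \eqref{eq:power}, the integral \eqref{eq:moment} is finite for $\gamma>\beta$
and infinite for $0<\gamma<\beta$. Hence $m\le\beta\le m+1$. Below we use
\eqref{eq:potter} with $g=M$. The regular variation of $f$ needs proof only in Step~3.

\step1
Let $\beta\notin\N_0$, and choose $\varepsilon>0$ with
$m<\beta-\varepsilon<\beta+\varepsilon<m+1$. We have
$M_\pm(rs)/M(r)\to\theta_\pm s^\beta$ for each $s>0$, and
$|k(s,z)|\lesssim\min\{s^{-m-1},s^{-m-2}\}$. Together with \eqref{eq:potter}, the latter
bound provides an integrable majorant, locally uniformly in $z$. Thus
\[
  \frac1{M(r)}\int_{1/r}^\infty k(s,z)M_\pm(rs)\dd s
  \to\theta_\pm\int_0^\infty k(s,z)s^\beta\dd s.
\]
Integration by parts and Euler's beta integral give
\[
  \int_0^\infty k(s,z)s^\beta\dd s
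  =\beta z^m\int_0^\infty\frac{s^{\beta-m-1}}{s-z}\dd s
  =(-1)^m\frac{\pi\beta}{|\sin\pi\beta|}(-z)^{\beta-1}.
\]
Since $\theta_\pm M=M_\pm+o(M)$ and $r^m\ll M(r)$, formula \eqref{eq:parts} turns into
\eqref{eq:abel}.

\step2
Let $\beta=0$. Then $m=0$, and \eqref{eq:rep} says that $q$ is the ordinary Cauchy
integral. By Fubini's theorem,
\[
  rq(rz)=\int_0^\infty\biggl[\frac{M_+(rs)}{(s-z)^2}-\frac{M_-(rs)}{(s+z)^2}\biggr]\dd s.
\]
With $M_\pm(r)$ in place of $M_\pm(rs)$, this integral equals $-M(r)/z=rF(r,z)$. As $M_+$
and $M_-$ are both non-decreasing, we get
\[
  \frac{|q(rz)-F(r,z)|}{f(r)}
  \lesssim\int_0^\infty\Bigl|\frac{M(rs)}{M(r)}-1\Bigr|\frac{\dd s}{1+s^2}.
\]
The right-hand side tends to $0$ by dominated convergence, because
$M(rs)/M(r)\lesssim1+s^{1/2}$ by monotonicity and \eqref{eq:potter}.

\step3
Let $\beta\in\N$, so that $\beta\in\{m,m+1\}$. By \eqref{eq:fI} and Fatou's lemma,
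\[
  \liminf_{r\to\infty}\frac{rf(r)}{M(r)}\ge\beta\int_I\frac{\dd s}s=\infty,
\]
i.e.\ $M(r)\ll rf(r)=r^\beta L(r)$. Since $M(\lambda r)\lesssim M(r)$, the second
inequality in \eqref{eq:incr} shows that $L$ is slowly varying. So $f$ is regularly
varying with index $\beta-1$.

From \eqref{eq:potter} with $\varepsilon=\frac12$ we get $E(r)\lesssim M(r)\ll rf(r)$.
We also have $r^m\ll rf(r)$: for $\beta=m$ because $L(r)\to\infty$, and for $\beta=m+1$ by
\eqref{eq:power}. Hence \eqref{eq:int} implies \eqref{eq:abel}.
\end{proof}

\section{The Abelian--Tauberian theorem}
\label{sec:main}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\mu$, $m$ and $q$ be as in Assumption~\ref{ass}, and let $\beta\ge0$. The conditions
of Definition~\ref{def:cond} are related as follows.
\begin{itemize}
\item[\textup{(i)}]
  For $\beta\notin\N_0$, \textup{(b)} holds if and only if both \textup{(a)} and
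  \textup{(a)$'$} hold.
\item[\textup{(ii)}]
  For $\beta\in2\N_0$, \textup{(a)} implies \textup{(b)}. For $\beta=0$ the two are
  equivalent.
\item[\textup{(iii)}]
  For $\beta\in2\N-1$, \textup{(a)} and \textup{(a)$'$} with $\zeta\ne1$ together imply
  \textup{(b)}.
\end{itemize}
In each of the implications leading to \textup{(b)}, one may take $\varphi=f$ from
\eqref{eq:f} and
\begin{equation}\label{eq:omega}
  \omega=(-1)^m\Bigl(\cos\frac{\pi\beta}2
  +i\,\frac{\zeta-1}{\zeta+1}\sin\frac{\pi\beta}2\Bigr).
\end{equation}
The quotient $\frac{\zeta-1}{\zeta+1}$ means $1$ if $\zeta=\infty$, and the second
summand is absent if $\beta\in2\N_0$.
\end{theorem}

\begin{remark}\label{rem:clause}
This is all of \cite[Theorem~5.1]{LW} except for one further claim made there in
item~(ii): that (b) implies (a) if $\beta\in2\N$ and
$\int_\R(1+|t|)^{-\beta}\dd\mu(t)<\infty$. That claim is the subject of
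Section~\ref{sec:even}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications starting from (b) are Theorem~\ref{thm:tauber}. For the others,
Theorem~\ref{thm:abel} applies. For $z\in\C^+$ we have
$\pm(\mp z)^{\beta-1}=ie^{\mp i\pi\beta/2}(z/i)^{\beta-1}$, and therefore
\begin{equation}\label{eq:F}
  \frac{F(r,z)}{f(r)}
  =i(-1)^m\Bigl(\cos\frac{\pi\beta}2
  +i\,\frac{f_-(r)-f_+(r)}{f(r)}\sin\frac{\pi\beta}2\Bigr)\Bigl(\frac zi\Bigr)^{\beta-1}.
\end{equation}
If $\beta\in2\N_0$, the sine vanishes and we are done. Otherwise (a)$'$ is assumed, so
$M_\pm=(\theta_\pm+o(1))M$. This gives $f_\pm/f\to\theta_\pm$; in the first case of
\eqref{eq:L}, note that bounded intervals contribute negligibly because $L(r)\to\infty$.
Hence $(f_--f_+)/f\to\frac{\zeta-1}{\zeta+1}$. Finally, the number \eqref{eq:omega}
vanishes only if $\beta$ is an odd integer and $\zeta=1$.
\end{proof}

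\subsection{The converse for positive even indices}
\label{sec:even}

The claim quoted in Remark~\ref{rem:clause} fails for a lacunary measure. We adapt
\cite[Example~4.9]{LW}, which deals with the case where the integral diverges.

\begin{example}\label{ex:counter}
Let $\beta\in2\N$ and
\[
  \mu:=\sum_{j=1}^\infty\frac{2^{\beta j}}{j^2}\,\delta_{2^j}.
\]
Then $\int_\R(1+|t|)^{-\beta}\dd\mu(t)<\infty$ and $m=\beta-1$. For $r=3\cdot2^j$ we have
$M(\frac43r)=M(r)$, so (a) fails.

Let $q$ be as in Assumption~\ref{ass} and write $x:=\log_2r$. By \eqref{eq:rep},
\[
  \frac{q(rz)}{(rz)^{\beta-1}}
  =\sum_{j=1}^\infty\frac1{j^2}\cdot\frac{2^{j-x}}{2^{j-x}-z}+O\Bigl(\frac1r\Bigr)
  =\sum_{j\ge x}\frac1{j^2}+O\biggl(\frac1r+\sum_{j=1}^\infty\frac{2^{-|j-x|}}{j^2}\biggr).
\]
Splitting the last sum at $j=x/2$ shows that the error is $O(x^{-2})$, whereas
$\sum_{j\ge x}j^{-2}\sim1/x$. Thus (b) holds with $\varphi(r)=r^{\beta-1}/\log_2r$ and
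$Q(z)=z^{\beta-1}$.
\end{example}

\noindent
The error enters through the implication (ii)$\,\Rightarrow\,$(i) of
\cite[Theorem~A.7]{LW} at the endpoint $\alpha=1$. There the monotone density theorem is
applied to a function of index $0$, for which it yields only an $o$-estimate of the
density. What (b) really determines is $L$, rather than $M$. For the convergent case,
compare the result on slowly varying tails in \cite[Section~2.3]{HM}.

\begin{theorem}\label{thm:even}
Let $\mu$, $m$ and $q$ be as in Assumption~\ref{ass}, and let $\beta\in2\N$. Then
\textup{(b)} holds if and only if the function $L$ in \eqref{eq:L} is slowly varying. In
that case one may take $\varphi=f$ and $\omega=(-1)^{m+\beta/2}$.
\end{theorem}

\begin{proof}
We prove both implications together. Put $g(r):=r\varphi(r)$ if (b) is assumed, and
$g(r):=rf(r)$ if $L$ is assumed to be slowly varying. Either way, $g$ is regularly
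varying with index $\beta$.

\step1
We show that $M\ll g$. If $L$ is slowly varying, this follows from the first inequality
in \eqref{eq:incr}. If (b) is assumed, let $R(z):=(1+z^2)^{-n}$ with $n:=\kappa+\beta$.
In each half-plane, $RQ$ is a constant multiple of the odd function $z^{\beta-1}R(z)$,
whose residue at $\pm i$ equals $\pm\frac1{2\pi i}\int_\R t^{\beta-1}R(t)\dd t=0$. So
\eqref{eq:res} gives $M(r)/g(r)\le2^n\int_\R R\dd\mu_r\to0$.

\step2
We show that $\beta\in\{m,m+1\}$. By Step~1 and \eqref{eq:power}, the integral
\eqref{eq:moment} is finite for $\gamma=\beta+1$; hence $m\le\beta$. Suppose that
$\beta>m+1$. The definition of $m$ gives $M(r)\lesssim r^{m+1}$, and so $f(r)\lesssim r^m$.
From \eqref{eq:rep} we also get $|q(ir)|\lesssim r^m$. For both choices of $g$ this means
$g(r)\lesssim r^{m+1}$, contrary to \eqref{eq:power}.

\step3
By Step~1, $M(rs)/g(r)\to0$ for each $s>0$. Dominated convergence, based on
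\eqref{eq:potter} with $\varepsilon=\frac12$, yields $E\ll g$. Further, $r^m\ll rf(r)$ if
$\beta=m$, and $r^m\ll g(r)$ if $\beta=m+1$. As $\beta$ is even, \eqref{eq:int} becomes
\[
  rq(rz)=i(-1)^{m+\beta/2}\Bigl(\frac zi\Bigr)^{\beta-1}rf(r)+o\bigl(g(r)+rf(r)\bigr).
\]
If $g(r)=rf(r)$, this is (b) with the stated $\varphi$ and $\omega$. If (b) is assumed,
take absolute values at $z=i$ to obtain $r^\beta L(r)=rf(r)\sim|\omega|g(r)$. Hence $L$ is
slowly varying.
\end{proof}

\appendix
\section{Bounds for regularly varying functions}
\label{sec:potter}

Let $g$ be regularly varying with index $\beta$, and let $\varepsilon>0$. Potter's theorem
\cite[Theorem~1.5.6\,(iii)]{BGT} states that there is $x_0\ge1$ with
\[
  \frac{g(y)}{g(x)}\le2\max\Bigl\{\Bigl(\frac yx\Bigr)^{\beta-\varepsilon},
  \Bigl(\frac yx\Bigr)^{\beta+\varepsilon}\Bigr\},\qquad x,y\ge x_0.
\]
Using this with $\varepsilon/2$ and fixing one of the variables, we get
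\begin{equation}\label{eq:power}
  r^{\beta-\varepsilon}\ll g(r)\ll r^{\beta+\varepsilon}.
\end{equation}
Now let $M$ be non-negative and non-decreasing with $M\lesssim g$, and enlarge $x_0$ so
that this bound holds on $[x_0,\infty)$. For $rs\ge1$ we have
$M(rs)\le M(x_0rs)\lesssim g(x_0rs)$. Taking $x=r$ and $y=x_0rs$ above, we obtain
\begin{equation}\label{eq:potter}
  \frac{M(rs)}{g(r)}\lesssim\max\{s^{\beta-\varepsilon},s^{\beta+\varepsilon}\}
  \qquad\text{uniformly for }r\ge x_0,\ s\ge\frac1r.
\end{equation}

\begin{thebibliography}{9}
\small

\bibitem{BGT}
N.H.~Bingham, C.M.~Goldie and J.L.~Teugels,
\emph{Regular Variation}, Cambridge University Press, Cambridge, 1989.

\bibitem{ELW}
B.~Eichinger, M.~Luki\'c and H.~Woracek,
Necessary and sufficient conditions for universality limits, arXiv:2409.18045.

\bibitem{F}
W.~Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
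2nd edition, Wiley, New York, 1971.

\bibitem{HM}
R.S.~Hazra and K.~Maulik,
Free subexponentiality, \emph{Ann.\ Probab.} \textbf{41} (2013), 961--988.

\bibitem{K30}
J.~Karamata,
\"Uber die Hardy--Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes,
\emph{Math.\ Z.} \textbf{32} (1930), 319--320.

\bibitem{K31}
J.~Karamata,
Neuer Beweis und Verallgemeinerung der Tauberschen S\"atze, welche die Laplacesche und
Stieltjessche Transformation betreffen,
\emph{J.\ Reine Angew.\ Math.} \textbf{164} (1931), 27--39.

\bibitem{LW}
M.~Langer and H.~Woracek,
Karamata's theorem for regularised Cauchy transforms, arXiv preprint, July 2023;
published in \emph{Proc.\ Roy.\ Soc.\ Edinburgh Sect.~A} (2024),
doi:10.1017/prm.2023.128.

\bibitem{M}
P.~Mattila,
Measures with unique tangent measures in metric groups,
\emph{Math.\ Scand.} \textbf{97} (2005), 298--308.

\bibitem{PS}
A.~Pushnitski and F.~\v{S}tampach,
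The Borg--Marchenko uniqueness theorem for complex potentials, arXiv:2503.03248.

\end{thebibliography}

\end{document}
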